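\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amsthm, amssymb, hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hc}{H^1_{\mathrm{cris}}}
\newcommand{\lo}{\mathrm{ll}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
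\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius and the local--global decomposition]{Frobenius and the local--global decomposition for Galois covers of curves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F30, Secondary 14F40, 14G17, 14H30}
\keywords{crystalline cohomology, Dieudonn\'e modules, algebraic curves, group actions}

\begin{abstract}
We consider a curve in characteristic $p$ with an action of an arbitrary finite group, and we regard its crystalline cohomology as an equivariant polarized Dieudonn\'e module. We show that it is an orthogonal sum of a global part and of local parts, up to projective summands and up to multiplying Frobenius by an automorphism that differs from the identity by a transfer. We make the result explicit for Artin--Schreier covers and use it to decompose the fixed scheme of the Jacobian. For every $p$-group of order greater than $2$ we prove that the correction to Frobenius cannot be omitted, even modulo $p$.
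\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let a finite group $G$ act faithfully on a connected smooth projective curve $X$ over an algebraically closed field $k$. The cohomology groups of $X$ are representations of $G$, and one would like to read them off from the cover $\pi : X \to Y := X/G$. If $\#G$ is invertible in $k$, this is achieved by the formula of Chevalley and Weil \cite{CW}.

Assume from now on that $k$ has characteristic $p>0$. For groups with a cyclic Sylow $p$-subgroup the answer is still determined by the genus and the ramification data (see \cite{VM} and \cite{BCK} for holomorphic differentials, \cite{GK} for the de Rham cohomology and \cite{Ga3} for the crystalline cohomology). In general, Garnek conjectured that the Hodge and de Rham cohomologies split as $k[G]$-modules into a global part, which depends on $Y$ and on the stabilizers, and local parts, which depend on the completed local rings. He obtained such a splitting in \cite[Theorem~1.1]{Ga1} under three assumptions: $G$ is a $p$-group, all stabilizers are normal, and $k(X)$ contains a ``magical element''. Under the same assumptions he identified the local parts with cohomologies of Harbater--Katz--Gabber curves \cite[Theorem~1.2]{Ga2}.

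These results do not involve the Frobenius $F$ and the Verschiebung $V$, and so they do not describe the $p$-power torsion of the Jacobian $J_X$. A splitting of $H^1_{dR}(X)$ compatible with $F$ and $V$ is known for $p=2$ and $G=\ZZ/2$. It is due to Elkin and Pries for $Y=\PP^1$ \cite[Theorem~1.2]{EP}, and to Booher, Groen and Kramer-Miller for ordinary $Y$ \cite[Theorem~1.2]{BGK}. The possibility of such a splitting for other covers is raised in \cite[Section~1]{Ga1}, where it is also noted that \cite[Example~7.2]{BC} excludes it in general (see \cite{CU} for related results on \'etale covers). We show that for every cover there is nevertheless a splitting which respects the Hodge filtration and the cup product exactly, and respects $F$ and $V$ up to an error of a specific kind.

\medskip

Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$. A \emph{lattice} is a $W[G]$-module that is free of finite rank over $W$. A \emph{polarized module} is a lattice with an equivariant $\sigma$-linear map $F$, an equivariant $\sigma^{-1}$-linear map $V$ and a perfect invariant alternating form, such that $FV=VF=p$ and $\langle Fx,y\rangle=\sigma\langle x,Vy\rangle$. The basic example is $\Hc(X)$. Direct sums of polarized modules are always orthogonal. We write $M^{\lo}$ for the local--local part of $M$, on which $F$ and $V$ are topologically nilpotent. A $\ZZ_p[G]$-module $\Lambda$ that is free of finite rank over $\ZZ_p$ defines the ordinary polarized module
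\[
\Ord(\Lambda):=(\Lambda^{\vee}\otimes W)\oplus(\Lambda\otimes W),\qquad F=\sigma\oplus p\sigma,\qquad \langle(\alpha,x),(\beta,y)\rangle=\alpha(y)-\beta(x).
\]
A \emph{transfer} is a map of $W[G]$-modules of the form $\Tr f:=\sum_{g\in G}gfg^{-1}$, where $f$ is $W$-linear. We say that $M$ is a \emph{twist} of $N$, and write $M\approx N$, if there are equivariant bijective isometries $\Phi:M\to N$ and $u:N\to N$ such that
\begin{equation}\label{eqn:twist}
\Phi F\Phi^{-1}=uF,\qquad \Phi V\Phi^{-1}=Vu^{-1},\qquad u-1\ \textrm{ is a transfer}.
\end{equation}

Fix a non-empty finite set $B\subset Y(k)$ containing the branch locus, and let $R:=\pi^{-1}(B)$. For $Q\in B$ pick a point $P$ above $Q$ and denote its stabilizer by $G_Q$. By \cite{Ha} and \cite[Theorem~1.4.1]{Katz} there is a connected $G_Q$-cover $X_Q\to\PP^1$ that is \'etale outside $\{0,\infty\}$, tame over $0$ and totally ramified over $\infty$, and whose completed local ring over $\infty$ is equivariantly isomorphic to $\wh{\mc O}_{X,P}$. We choose any such \emph{Harbater--Katz--Gabber curve} and put
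\[
D_Q:=\Ind^G_{G_Q}\Hc(X_Q).
\]
Let $\ZZ_p[R]_0\subset\ZZ_p[R]$ be the module of divisors of degree zero, and let $\Lambda_{X/Y}$ be the kernel of its projective cover over $\ZZ_p[G]$. Writing $I_H\subset\ZZ_p[H]$ for the augmentation ideal of a group $H$, we also set
\[
I_{X/Y}:=\ker\Big(\sum:\bigoplus_{Q\in B}\Ind_{G_Q}^G I_{G_Q}\to I_G\Big).
\]
Our main result is proven in Section~\ref{sec:cris}.

\begin{Theorem}\label{thm:main}
Let $G$ be any finite group and $\pi:X\to Y$ any $G$-cover as above.
\begin{enumerate}[(1)]
\item There are polarized modules $E$, $E'$, projective over $W[G]$, such that
\[
\Hc(X)\oplus E\ \approx\ E'\oplus\Ord(\Lambda_{X/Y})\oplus\bigoplus_{Q\in B}D_Q.
\]
\item If $G$ is a $p$-group, one can take $E=0$. Moreover
\[
\Hc(X)^{\lo}\ \approx\ \big(W[G]\otimes_W\Hc(Y)^{\lo}\big)\oplus\bigoplus_{Q\in B}D_Q.
\]
\item If $G$ is a $p$-group generated by the subgroups $G_Q$, then
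\[
\Hc(X)\ \approx\ \big(W[G]\otimes_W\Hc(Y)\big)\oplus\Ord(I_{X/Y})\oplus\bigoplus_{Q\in B}D_Q.
\]
\end{enumerate}
\end{Theorem}

The map $\Phi$ in \eqref{eqn:twist} carries $VM$ onto $VN$, and the image of $V\Hc(X)$ in $H^1_{dR}(X)$ is $H^0(X,\Omega_X)$. Reducing modulo $p$ and forgetting $F$, $V$ and the form, we therefore get compatible decompositions of $H^0(X,\Omega_X)$, $H^1(X,\mc O_X)$ and $H^1_{dR}(X)$. The covers treated in \cite{Ga1} satisfy the hypothesis of (3), by \cite[Lemma~3.6]{Ga1}. For them we recover the three isomorphisms of \cite[Theorem~1.1]{Ga1}, with the local terms of \cite{Ga2}.

The assertion about Frobenius is much finer than the module structure, as the case $G=\ZZ/p$ shows. Let $W[\zeta]$ be the quotient of $W[\ZZ/p]$ by the norm element, where $\zeta$ is the image of a generator, and let $\varpi:=\zeta-1$.

\begin{Corollary}\label{cor:AS}
Suppose that $G=\ZZ/p$ and that $Y$ is ordinary. Let $m_Q$ be the ramification jump at a branch point $Q$. Then $\Hc(X)^{\lo}$ has a $W[\zeta]$-basis $(e_{Q,j})$, indexed by the branch points $Q$ and the integers $0<j<m_Q$, such that
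\[
Fe_{Q,j}\equiv\varpi^{a}\,e_{Q,r}\pmod{\varpi^{a+1}},\qquad\textrm{where } pj=a\,m_Q+r,\quad 0<r<m_Q.
\]
The local--local parts of two such covers are twists of each other if and only if the covers have the same jumps $m_Q>1$, counted with multiplicity.
\end{Corollary}

By contrast, the $W[G]$-module $\Hc(X)^{\lo}$ only records the number $\sum_Q(m_Q-1)$. Some invariants do not change under a twist, and for them Theorem~\ref{thm:main} gives exact formulas. One of them comes from the scheme-theoretic fixed locus $J_X^G$.

\begin{Corollary}\label{cor:fixed}
For every $G$-cover, the local--local part of the finite group scheme $J_X^G/\pi^*J_Y$ is isomorphic to $\prod_{Q\in B}J_{X_Q}^{G_Q}$.
\end{Corollary}

For a hyperelliptic curve in characteristic $2$ we have $J_X^G=J_X[2]$. Thus Corollary~\ref{cor:fixed} extends the decomposition of Elkin and Pries to all primes, groups and base curves.

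\subsection*{Strategy of the proof of Theorem~\ref{thm:main}}
We enlarge $\Hc(X)$ to a polarized module $H(X,R)$ with the same local--local part. It is a crystalline version of the quasilogarithmic cohomology of \cite[Section~6]{Ga1}. Its classes are represented by pairs $(f,\omega)$, where $\omega$ is a Witt differential on $X\setminus R$ and $f$ is the polar part of a primitive of $\omega$ along $R$. The module $\Pi$ of all polar parts is local. Hence it is the same for $X$ and for the curve $X'$ induced from the curves $X_Q$.

The function ring of $X\setminus R$ contains an element of trace one. It replaces the magical element, and no bound on its poles is needed. Using it we show that both $H(X,R)$ and $\Hc(X')$ agree with $\Pi$ modulo transfers. This gives a map between them that commutes with $V$ up to a transfer. A residue computation shows that it also preserves the cup product up to a transfer. Finally, we correct this map to an isometry by adding projective summands, which we cancel again when $G$ is a $p$-group.

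\subsection*{Removing the twist}
One would like to have $u=1$, at least modulo $p$. The next result determines the $p$-groups for which this is possible.

\begin{Theorem}\label{thm:sharp}
For a finite $p$-group $G$ the following conditions are equivalent, all isomorphisms of cohomology being required to commute with $G$, $F$ and $V$.
\begin{enumerate}[(a)]
\item $\#G\le 2$.
\item For every $G$-cover of an ordinary curve and every choice of the curves $X_Q$ one has $H^1_{dR}(X)^{\lo}\cong\bigoplus_{Q\in B}D_Q/pD_Q$.
\item Any two Harbater--Katz--Gabber $G$-curves with isomorphic local actions have isomorphic de Rham cohomologies.
\end{enumerate}
\end{Theorem}

The implication (a)$\Rightarrow$(b) is the theorem of \cite{BGK}, which we recover. The failure of (c) shows that for $\#G>2$ no other definition of the local parts would avoid a correction to Frobenius. We do not determine which twists actually arise from curves with given local actions.

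\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:twists} contains the linear algebra of twists, and Section~\ref{sec:witt} introduces $H(X,R)$. Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed} are proven in Section~\ref{sec:cris}, Corollary~\ref{cor:AS} in Section~\ref{sec:AS}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:removing}.

\section{Preliminaries}\label{sec:prelim}

An element $g\in G$ acts on functions, forms and cohomology by $(g^{-1})^*$. For equivariant maps, $\phi\equiv\psi$ without a modulus means that $\phi-\psi$ is a transfer. For a lattice $L$ and a $W[G]$-module $M$, let $\sHom(L,M):=\wh H^0(G,\Hom_W(L,M))$ be the group of equivariant maps modulo transfers. We use the Krull--Schmidt theorem for lattices over $W$ and over $\ZZ_p$, and the following facts (see \cite{CR} and \cite[Chapters VIII, IX]{Se}).
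\begin{enumerate}[(T1)]
\item Transfers form an ideal. The transfer of any additive map induces zero on the Tate cohomology of every subgroup.
\item A lattice is projective if and only if its identity is a transfer (Higman's criterion), and if and only if its reduction is projective over $k[G]$. A finite dimensional $k[G]$-module is projective if and only if it is cohomologically trivial.
\item Let $M\to M'$ be a surjection of $W[G]$-modules with kernel $C$. If the identity of $C$ is a transfer, then $\sHom(L,M)\to\sHom(L,M')$ is bijective for every lattice $L$. Indeed, $\Hom_W(L,C)$ has no Tate cohomology by (T1).
\end{enumerate}

A Dieudonn\'e module splits functorially as $M^{\et}\oplus M^{\lo}\oplus M^{\mathrm m}$, with $F$ bijective on $M^{\et}$ and $V$ bijective on $M^{\mathrm m}$. The functor $T(M):=\{x\in M:Vx=x\}$ is exact, and $M^{\mathrm m}=T(M)\otimes W$. If $M$ is polarized, then $M^{\et}$ is dual to $M^{\mathrm m}$ and
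\begin{equation}\label{eqn:slopes}
M=M^{\lo}\oplus\Ord(T(M)).
\end{equation}
The module $\Hc(X)$ is the contravariant Dieudonn\'e module of $J_X[p^\infty]$, and its reduction is $H^1_{dR}(X)$. The operator $V$ acts on $H^0(X,\Omega_X)=VH^1_{dR}(X)$ as the Cartier operator \cite[Section~5]{Oda}.

Denote the genus and the $p$-rank of $X$ by $g_X$ and $\gamma_X$. If $G$ is a $p$-group, the Deuring--Shafarevich formula (see \cite{Na}) and the Riemann--Hurwitz formula give
\begin{align}
\gamma_X-1+\#R&=\#G\cdot(\gamma_Y-1+\#B),\label{eqn:DS}\\
g_X-\gamma_X&=\#G\cdot(g_Y-\gamma_Y)+\sum_{Q\in B}[G:G_Q]\cdot g_{X_Q}.\label{eqn:RH}
\end{align}
For any $G$, the quotient of $X_Q$ by the Sylow $p$-subgroup of $G_Q$ is a projective line, over which $X_Q$ has at most one branch point. So $X_Q$ has $p$-rank zero by \eqref{eqn:DS}, and $D_Q$ is local--local.

We now recall the de Rham--Witt complex $W\Omega^\bullet=\varprojlim W_n\Omega^\bullet$ of a smooth curve, where $W\Omega^0=W\mc O$.
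\begin{enumerate}[(W1)]
\item The sheaves $W_n\Omega^i$ vanish for $i\ge2$, are quasi-coherent over $W_n\mc O$, commute with \'etale base change and are successive extensions of vector bundles. The transition maps are surjective. The operator $F$ is multiplicative, and
\[
FV=VF=p,\qquad FdV=d,\qquad dF=pFd,\qquad F\dlog[t]=\dlog[t].
\]
In degree one, $F$ is an automorphism of the pro-object $W_\bullet\Omega^1$. The complex computes crystalline cohomology with its product, and the crystalline Frobenius is induced by $F$ in degree zero and $pF$ in degree one. See \cite[I.1--I.3 and II.1]{Il}.
\item There is a $W$-linear map $\res:W\Omega^1_{k((t))}\to W$, independent of the uniformizer $t$. It vanishes on exact forms and on $W\Omega^1_{k[[t]]}$, and satisfies
\[
\res\circ F=\sigma\circ\res,\qquad \res(a\dlog[t])=a(0)\quad\textrm{for }a\in W(k[[t]]).
\]
On a connected projective curve the residue theorem holds, and the sum of residues induces the trace isomorphism $H^2_{\mathrm{cris}}(X)=H^1(X,W\Omega^1)\to W$.
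\end{enumerate}
For the residue map see \cite[\S2]{Kato} and \cite[\S2]{Ru}, and for $H^1(X,W\Omega^1)$ see \cite[II.3]{Il}. For any $p$ one may also identify $W_n\Omega^1$ with the first de Rham cohomology sheaf of a lifting to $W_n(k)$, by \cite[III.1.4]{IR}; then $\res$ is the usual residue followed by $\sigma^{-n}$. Sign conventions for the trace affect the forms of all curves simultaneously and do not matter below.

\section{Twists}\label{sec:twists}

Let $M$ and $N$ be polarized modules. The axioms imply that
\begin{equation}\label{eqn:lagrangian}
\langle Vx,Vy\rangle=p\,\sigma^{-1}\langle x,y\rangle,\qquad VM=\{x\in M:\langle x,VM\rangle\subset pW\}.
\end{equation}
Thus $VM/pM$ is a Lagrangian subspace of $M/pM$. We call a $W[G]$-linear map $\phi:M\to N$ \emph{filtered} if $\phi(VM)\subset VN$. In this case the adjoint $\phi^*$ is filtered by \eqref{eqn:lagrangian}, and
\[
\phi^\flat:=V^{-1}\phi V:M\to N
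\]
is $W[G]$-linear. If $\phi$ preserves the forms, so does $\phi^\flat$. We call $\phi$ \emph{admissible} if it is filtered and $\phi^\flat\equiv\phi$. Sums and compositions of admissible maps are admissible. By (T2), so is every filtered map whose source or target is projective.

\begin{Lemma}\label{lem:criterion}
One has $M\approx N$ if and only if there is an admissible bijective isometry $M\to N$. In particular, $\approx$ is an equivalence relation compatible with direct sums.
\end{Lemma}
\begin{proof}
If \eqref{eqn:twist} holds, then $\Phi$ is filtered and $\Phi^\flat=u^{-1}\Phi\equiv\Phi$. Conversely, let $\Phi$ be an admissible bijective isometry. Since $\Phi^{-1}=\Phi^*$ is filtered, $\Phi^\flat$ is a bijective isometry and $\Phi^{-1}$ is admissible. The map $u:=\Phi\circ(\Phi^\flat)^{-1}$ satisfies \eqref{eqn:twist}.
\end{proof}

We write $M\sim N$ if $M\oplus E\approx N\oplus E'$ for some projective polarized modules $E$, $E'$. This is again an equivalence relation. To handle the projective summands we need the following variant of the uniqueness of symplectic forms, which includes the case $p=2$.

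\begin{Lemma}\label{lem:forms}
Let $E$ be a projective lattice and $E^1$ a projective sublattice containing $pE$.
\begin{enumerate}[(1)]
\item There is a decomposition of lattices $E=E_0\oplus E_1$ with $E^1=pE_0\oplus E_1$.
\item Any two perfect invariant alternating forms $h$, $h'$ on $E$ differ by an automorphism of $E$. If $E^1/pE$ is Lagrangian for both, the automorphism can be chosen to preserve $E^1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The $k[G]$-module $E/E^1$ is cohomologically trivial, hence projective. So $E^1/pE$ is the image of an idempotent endomorphism of $E/pE$. This idempotent lifts to $E$.

(2) We prove the second assertion. The first is obtained by deleting all conditions that involve $E^1$. Let $\mc A$ be the algebra of endomorphisms of the lattice $E$ preserving $E^1$. Let $\mc B$ be the module of invariant bilinear forms $c$ on $E$ with $c(E^1,E^1)\subset pW$. Both are free of finite rank over $W$. Since $E^1/pE$ is Lagrangian, $x\mapsto h(x\,\cdot,\cdot)$ is a bijection $\mc A\to\mc B$.

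We claim that $h=c-c^t$ for some $c\in\mc B$. Consider first an invariant alternating form on a free $W[G]$-module, with its standard $W$-basis. Transposition permutes the $G$-orbits of pairs of basis vectors. The form vanishes on the orbits fixed by transposition, because $W$ has no $2$-torsion. From each pair of interchanged orbits choose one, and let $c$ agree with the form on the chosen orbits and vanish elsewhere. Then the form equals $c-c^t$. Extending forms by zero, we get the same conclusion for projective lattices. Apply this to $h|_{E_0}$ and to $p^{-1}h|_{E_1}$, obtaining $c_0$ and $c_1$. Define $c$ to be $c_0$ on $E_0\times E_0$, $pc_1$ on $E_1\times E_1$, $h$ on $E_0\times E_1$ and zero on $E_1\times E_0$. This proves the claim. Similarly $h'=c'-c'^t$ with $c'\in\mc B$.

The smooth $W$-group scheme $\mc A^\times\ltimes\mc B$ acts on the affine space $\mc B$, with $(x,b)$ sending $c$ to $c(x\,\cdot,x\,\cdot)+b+b^t$. The differential of the orbit map of $c$ at the identity is
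\[
(x,b)\mapsto c(x\,\cdot,\cdot)+c(\cdot,x\,\cdot)+b+b^t.
\]
For $b=-c(\cdot,x\,\cdot)$ its value is $h(x\,\cdot,\cdot)$, so it is surjective. Hence the orbit map is smooth along the special fibre, and the orbit of $c$ in $\mc B\otimes k$ is open. The same holds for $c'$, so these two orbits coincide. By Hensel's lemma $c'=c(x\,\cdot,x\,\cdot)+b+b^t$ for some $x\in\mc A^\times$ and $b\in\mc B$. Therefore $h'=h(x\,\cdot,x\,\cdot)$.
\end{proof}

The next proposition is our tool for producing twists.

\begin{Proposition}\label{prop:stable}
Let $\phi:M\to N$ be admissible and invertible modulo transfers. Suppose that there is a $W$-bilinear form $b$ on $M$ with $b(VM,M)\subset pW$ and
\begin{equation}\label{eqn:defect}
\langle x,y\rangle-\langle\phi x,\phi y\rangle=\sum_{g\in G}\big(b(gx,gy)-b(gy,gx)\big).
\end{equation}
Then $M\sim N$.
\end{Proposition}
\begin{proof}
Identify $M$ with $W^n$ as a $W$-module. The map $\gamma_0:M\to\Ord(\ZZ_p^n)$, $x\mapsto(b(x,\cdot),x)$, sends $VM$ into $V\Ord(\ZZ_p^n)$ and satisfies $\langle\gamma_0x,\gamma_0y\rangle=b(x,y)-b(y,x)$. Hence
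\[
\gamma:M\to W[G]\otimes\Ord(\ZZ_p^n)=\Ord(\ZZ_p[G]^n),\qquad x\mapsto\sum_{g\in G}g\otimes\gamma_0(g^{-1}x)
\]
is equivariant and filtered. Put $L:=N\oplus\Ord(\ZZ_p[G]^n)$ and $\Phi:=(\phi,\gamma):M\to L$. The map $\Phi$ is admissible and invertible modulo transfers, and it preserves the forms by \eqref{eqn:defect}.

Since the form on $M$ is perfect, there are orthogonal decompositions of lattices
\[
L=\Phi(M)\oplus E=\Phi^\flat(M)\oplus E^\flat.
\]
The projection $L\to E$ vanishes on $\Phi(M)$, so it is a transfer. Thus $E$ is projective by (T2). By the Krull--Schmidt theorem $E\cong E^\flat$, and Lemma~\ref{lem:forms}~(2) provides an equivariant bijective isometry $j:E\to E^\flat$. By \eqref{eqn:lagrangian}, an element $x\in L$ lies in $E^\flat$ if and only if $Vx\in E$. It follows that $V(E^\flat)\subset E$ and $F(E)\subset E^\flat$. The operators $j^{-1}F$ and $Vj$ therefore make $E$ a polarized module. The inclusion $E\to L$ is filtered, hence admissible. Together with $\Phi$ it gives an admissible bijective isometry $M\oplus E\to L$.
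\end{proof}

For $p$-groups the projective summands can be cancelled. We adapt the classical proof of Witt's cancellation theorem by reflections.

\begin{Proposition}\label{prop:cancel}
Let $G$ be a $p$-group. If $M\sim N$ and $M$, $N$ have the same rank, then $M\approx N$.
\end{Proposition}
\begin{proof}
Let $E$ be a projective polarized module. Then $VE$ is projective, being semilinearly isomorphic to $E$. The summands $E_0$, $E_1$ given by Lemma~\ref{lem:forms}~(1) for $E^1=VE$ are free over $W[G]$. They have the same rank $n$, as $VE/pE$ is Lagrangian. By Lemma~\ref{lem:forms}~(2) there is a filtered bijective isometry $E\to\Ord(\ZZ_p[G]^n)$, and it is automatically admissible. We may therefore assume that there is an admissible bijective isometry
\[
\Phi:M\oplus E\to L:=N\oplus E,\qquad E=\Ord(\Lambda),\quad \Lambda=\ZZ_p[G]^n.
\]
For $\lambda\in W^\times$ let $t_\lambda$ act by $\lambda^{-1}$ on $\Lambda^\vee\otimes W$ and by $\lambda$ on $\Lambda\otimes W$. This is a filtered isometry of $E$. Let $j:E\to L$ be the inclusion, and put $i:=\Phi|_E\circ t_\lambda$ and $c:=1-j^*i$. Modulo $p$ the filtered map $j^*\Phi|_E$ is block triangular, say with diagonal blocks $A_0$, $A_1$. So $\det c$ reduces to $\det(1-\lambda^{-1}A_0)\det(1-\lambda A_1)$. As $k$ is infinite, we can choose $\lambda$ so that $c$ is invertible. Then $c^{-1}$ is filtered, since $VE$ has finite colength.

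The map $\delta:=i-j$ satisfies $\delta^*i=c$ and $\delta^*\delta=c+c^*$. Hence the admissible map $\rho:=1-\delta c^{-1}\delta^*$ satisfies $\rho i=j$ and
\[
\rho^*\rho=1-\delta\big(c^{-1}+(c^*)^{-1}\big)\delta^*+\delta(c^*)^{-1}(c+c^*)c^{-1}\delta^*=1.
\]
Thus $\rho\Phi$ is an admissible bijective isometry that maps $E$ onto $E$. It restricts to an admissible bijective isometry $M\to N$.
\end{proof}

\section{Witt differentials}\label{sec:witt}

In this section $X$ is a smooth projective curve with an action of $G$, not necessarily connected. Let $R\subset X(k)$ be a finite $G$-stable set that meets every component, and assume that all stabilizers on the affine curve $U:=X\setminus R$ have order prime to $p$. We call $(X,R)$ a \emph{marked $G$-curve}.

Let $\mc O_R$ be the product of the henselizations of $\mc O_{X,P}$ for $P\in R$. Denote its radical by $\mf m$ and its total ring of fractions by $\mc K$, and pick uniformizers $t_P$. Put
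\begin{gather*}
A^i:=W\Omega^i_{\mc K},\qquad \Gamma^i:=W\Omega^i_{\mc O(U)},\\
O^0:=W(\mf m)=\ker\big(W(\mc O_R)\to W(\mc O_R/\mf m)\big),\qquad O^1:=W\Omega^1_{\mc O_R}\oplus\bigoplus_{P\in R}W\dlog[t_P].
\end{gather*}
By (W1), $\Gamma^i$ and $O^i$ are submodules of $A^i$, and $F$ is bijective on $A^1$, $\Gamma^1$ and $O^1$. The module $O^1$ does not depend on the uniformizers, so it is $G$-stable. Note that $\Gamma^0\cap O^0=0$. By (W2), the invariant map $\Res:=\sum_{P\in R}\res_P:A^1\to W$ vanishes on $dA^0$, on $\Gamma^1$ and on $O^0\cdot O^1$.

By \'etale excision, the cohomology of $W_n\Omega^i$ on $X$ is computed by the two-term complex
\begin{equation}\label{eqn:MV}
W_n\Omega^i_{\mc O(U)}\oplus W_n\Omega^i_{\mc O_R}\to W_n\Omega^i_{\mc K}.
\end{equation}
The transition maps are surjective, so we may pass to the limit term by term. In particular, by (W2) an element of $A^1$ lies in $\Gamma^1+W\Omega^1_{\mc O_R}$ if and only if its residues sum to zero on each component of $X$. Hence
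\begin{equation}\label{eqn:sum}
A^1=\Gamma^1+O^1.
\end{equation}
We define
\[
\Pi:=A^0/O^0,\qquad Z:=\{(f,\omega)\in\Pi\times\Gamma^1:\omega-df\in O^1\},\qquad H(X,R):=Z/\Gamma^0,
\]
where $\Gamma^0$ is embedded in $Z$ by $h\mapsto(h,dh)$. The formulas
\[
F(f,\omega):=(Ff,pF\omega),\qquad V(f,\omega):=(Vf,F^{-1}\omega)
\]
define operators on $Z$ that extend those of $\Gamma^0$. The operator $V$ is injective on $\Pi$ and on $Z$. Moreover
\begin{equation}\label{eqn:VZ}
VZ=\{(f,\omega)\in Z:f\in V\Pi\}.
\end{equation}
Indeed, if $(Vf,\omega)\in Z$, then $F\omega-df=F(\omega-dVf)\in O^1$, and so $(Vf,\omega)=V(f,F\omega)$. Finally we set
\begin{equation}\label{eqn:pairing}
\langle(f_1,\omega_1),(f_2,\omega_2)\rangle:=\Res(f_1\omega_2-f_2\omega_1-f_1\,df_2),
\end{equation}
using any lifts of $f_1$, $f_2$ to $A^0$. These definitions are Witt vector analogues of \cite[Lemma~6.2]{Ga1} and of the enhanced differentials of the second kind of \cite[Section~2]{BGK}, where \eqref{eqn:pairing} appears for the de Rham cohomology.

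\begin{Lemma}\label{lem:H}
$H:=H(X,R)$ is a polarized module, and $H^{\lo}\cong\Hc(X)^{\lo}$ as polarized modules. There is an exact sequence
\begin{equation}\label{eqn:T}
0\to T(\Hc(X))\to T(H)\to\ZZ_p[R]_0\to0,
\end{equation}
where $\ZZ_p[R]_0$ consists of the divisors of degree zero on each component.
\end{Lemma}
\begin{proof}
Formula \eqref{eqn:pairing} is alternating, because $2\Res(f\,df)=\Res(d(f^2))=0$. Adding $o\in O^0$ to $f_1$ changes it by $\Res(o\cdot(\omega_2-df_2))=0$. For $(f_1,\omega_1)=(h,dh)$ with $h\in\Gamma^0$ it equals $\Res(h\omega_2-d(hf_2))=0$. So it defines an invariant alternating form on $H$. By (W1) and (W2) this form satisfies $\langle Fx,Fy\rangle=p\sigma\langle x,y\rangle$, and hence $\langle Fx,y\rangle=\sigma\langle x,Vy\rangle$.

Put $S:=\ZZ_p[R]_0\otimes W$. The map $H\to S$, $(f,\omega)\mapsto(\res_P\omega)_{P}$, is surjective by the remark preceding \eqref{eqn:sum}. Its kernel $H_0$ is defined by the condition $\omega-df\in W\Omega^1_{\mc O_R}$. Let $H_{-1}\subset H_0$ consist of the classes of the pairs $(a,0)$ with $a\in W(\mc O_R)/O^0=W^R$. Such a class vanishes exactly when $a$ is constant on each component, so $H_{-1}\cong S^\vee$. The total complex of \eqref{eqn:MV} shows that $H_0/H_{-1}=\Hc(X)$, compatibly with $F$ and $V$. In particular $H$ is a lattice.

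In this total complex the \v Cech product of two cocycles is $f_1(\omega_2-df_2)-f_2\omega_1$. Thus \eqref{eqn:pairing} induces the cup product on $H_0/H_{-1}$, which is perfect. Also $\langle(a,0),(f,\omega)\rangle=\sum_Pa_P\res_P\omega$. So $H_{-1}$ is orthogonal to $H_0$ and is perfectly paired with $H/H_0$. It follows that the form on $H$ is perfect. The remaining claims hold because $F$ acts on $H_{-1}=S^\vee$ by $\sigma$, while $V$ acts on $H/H_0=S$ by $\sigma^{-1}$.
\end{proof}

The projectivity of $T(H)$ in the next lemma goes back to Nakajima \cite{Na}. We include a short proof.

\begin{Lemma}\label{lem:kernels}
Let $H:=H(X,R)$.
\begin{enumerate}[(1)]
\item There is $e\in\Gamma^0$ with $\sum_{g\in G}g(e)=1$. In particular the identity of $\Gamma^0$ is a transfer.
\item The projection $Z\to\Pi$ is surjective, and its kernel is isomorphic to $H^{\mathrm m}$.
\item $H^{\mathrm m}$ is projective over $W[G]$, and $T(H)$ is projective over $\ZZ_p[G]$.
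\end{enumerate}
\end{Lemma}
\begin{proof}
(1) For $x\in U(k)$ take a function on $U$ that equals $1$ at $x$ and vanishes on the rest of the orbit of $x$. Its trace has the value $\#G_x\neq0$ at $x$. So the traces generate the unit ideal of $\mc O(U)^G$, and some $a\in\mc O(U)$ has trace $1$. The invariant Witt vector $\sum_g[g(a)]$ is then a unit. Divide $[a]$ by it to get $e$. The identity of $\Gamma^0$ is the transfer of multiplication by $e$.

(2) Surjectivity follows from \eqref{eqn:sum}. The kernel is $C:=\Gamma^1\cap O^1$. It embeds in $H$, and $V$ is bijective on it. The quotient
\[
H/C=A^0/(O^0\oplus\Gamma^0)=\varprojlim\, W_n(\mc K)/\big(W_n(\mf m)\oplus W_n(\mc O(U))\big)
\]
is $V$-adically separated. Therefore $C=H^{\mathrm m}$.

(3) The description of $H/C$ gives an exact sequence
\[
0\to\mf m\oplus\mc O(U)\to\mc K\to H/VH\to0,
\]
in which $F$ acts on the first two terms as the $p$-th power map. The modules $\mc O(U)$ and $\mc K$ are cohomologically trivial, since they contain $a$. Hence $\wh H^i(G',H/VH)\cong\wh H^{i+1}(G',\mf m)$ for every subgroup $G'$, compatibly with $F$. For large $n$ we have $a\,\mf m^{p^n}\subset\mf m$, and then $F^n:\mf m\to\mf m$ is the transfer of the additive map $x\mapsto ax^{p^n}$. So $F$ is nilpotent on these cohomology groups. On the other hand, $H^{\et}/pH^{\et}$ is an $F$-stable direct summand of $H/VH$ on which $F$ is bijective. It is therefore cohomologically trivial. By (T2) the lattice $H^{\et}$ is projective. Hence so are its dual $H^{\mathrm m}=T(H)\otimes W$ and $T(H)$.
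\end{proof}

\section{The crystalline cohomology}\label{sec:cris}

The main step towards Theorem~\ref{thm:main} is to compare two curves with the same local actions.

\begin{Proposition}\label{prop:local}
Let $(X,R)$ and $(X',R')$ be marked $G$-curves. If the $k$-algebras $\prod_{P\in R}\wh{\mc O}_{X,P}$ and $\prod_{P\in R'}\wh{\mc O}_{X',P}$ are equivariantly isomorphic, then $H(X,R)\sim H(X',R')$.
\end{Proposition}

Before proving this, we derive the main theorem and Corollary~\ref{cor:fixed} from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $X':=\bigsqcup_{Q\in B}G\times^{G_Q}X_Q$, and let $R'$ be the set of its points over $\infty$. Proposition~\ref{prop:local} applies to $(X,R)$ and $(X',R')$. By \eqref{eqn:slopes} and Lemmas~\ref{lem:H} and~\ref{lem:kernels}~(3), we have $H(X,R)\sim\Hc(X)^{\lo}$, and likewise for $X'$. Since $\Hc(X')=\bigoplus_QD_Q$ is local--local, we obtain
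\begin{equation}\label{eqn:ll}
\Hc(X)^{\lo}\sim\bigoplus_{Q\in B}D_Q.
\end{equation}
The middle term of \eqref{eqn:T} is projective. Hence $T(\Hc(X))$ is the direct sum of $\Lambda_{X/Y}$ and a projective module. Now (1) follows from \eqref{eqn:slopes}.

(2) The two sides of the displayed formula are related by $\sim$, by \eqref{eqn:ll}. They have equal ranks by \eqref{eqn:RH}. So Proposition~\ref{prop:cancel} proves the formula. Adding $\Ord(T(\Hc(X)))$ to both sides gives (1) with $E=0$.

(3) The sum map $\bigoplus_Q\Ind^G_{G_Q}I_{G_Q}\to I_G$ is surjective, because the $G_Q$ generate $G$. Thus the exact sequence
\[
0\to\bigoplus_{Q\in B}\Ind^G_{G_Q}I_{G_Q}\to\ZZ_p[G]^{\#B}\to\ZZ_p[R]\to0
\]
maps onto $0\to I_G\to\ZZ_p[G]\to\ZZ_p\to0$. Taking kernels, we get
\[
0\to I_{X/Y}\to\ZZ_p[G]^{\#B-1}\to\ZZ_p[R]_0\to0.
\]
By \eqref{eqn:DS}, the middle term of \eqref{eqn:T} is free of rank $\gamma_Y+\#B-1$ over $\ZZ_p[G]$. Schanuel's lemma and the Krull--Schmidt theorem yield $T(\Hc(X))\cong I_{X/Y}\oplus\ZZ_p[G]^{\gamma_Y}$. We conclude by (2) and by \eqref{eqn:slopes}, applied to $X$ and to $Y$.
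\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Let $M:=\Hc(X)$. The Dieudonn\'e module of $J_X^G[p^n]$ is $M_G/p^nM_G$, where $M_G$ denotes the coinvariants. The abelian variety $\pi^*J_Y$ contains $\#G\cdot J_X^G$, so $J_X^G/\pi^*J_Y$ is finite. Passing to the limit over $n$, we see that the Dieudonn\'e module of its $p$-primary part is the torsion submodule of $M_G$. This submodule is $\wh H^{-1}(G,M)$.

By (T1), the module $\wh H^{-1}(G,M)$ with its operators $F$ and $V$ is unchanged by twists and by adding projective summands. Hence \eqref{eqn:ll} and Shapiro's lemma give an isomorphism of Dieudonn\'e modules
\[
\wh H^{-1}(G,M)^{\lo}\cong\bigoplus_{Q\in B}\wh H^{-1}(G_Q,\Hc(X_Q)).
\]
The quotient of $X_Q$ by the Sylow $p$-subgroup of $G_Q$ is rational, so $J_{X_Q}^{G_Q}$ is finite and killed by a power of $p$. By the first paragraph, the summand indexed by $Q$ is its Dieudonn\'e module.
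\end{proof}

\subsection*{Proof of Proposition~\ref{prop:local}}
We proceed in four steps. Objects attached to $(X',R')$ carry a prime, and $q:Z\to H:=H(X,R)$ is the quotient map.

\subsection*{Step I} The $k$-algebras $\mc O_R$ and $\mc O_{R'}$ are equivariantly isomorphic.

\begin{proof}[Proof of Step I]
It suffices to treat a pair of corresponding points $P$, $P'$ and their common stabilizer $G_P$. The henselization $\mc O^h_{X,P}$ is finite and free over its ring of invariants $\mc O_0$, which is an excellent henselian discrete valuation ring. Let $X'_0$ be a $G_P$-stable affine neighbourhood of $P'$. For an $\mc O_0$-algebra $S$, the equivariant $k$-morphisms $\operatorname{Spec}(\mc O^h_{X,P}\otimes_{\mc O_0}S)\to X_0'$ are the $S$-points of an $\mc O_0$-scheme of finite type, namely the fixed locus in a Weil restriction. The given isomorphism is a point over $\wh{\mc O}_0$. By Greenberg's approximation theorem \cite{Gr}, it is congruent to a point over $\mc O_0$ modulo the square of the maximal ideal. The resulting equivariant map $\mc O_{X',P'}\to\mc O^h_{X,P}$ sends a uniformizer to a uniformizer. It therefore induces an isomorphism of henselizations.
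\end{proof}

From now on $A^i$, $O^i$, $\Pi$ and $\Res$ are the same for both curves.

\subsection*{Step II} There are $W[G]$-linear maps $s:H\to Z$ and $s':H\to Z'$ with the same first component, such that $qs=1$, $s(VH)\subset VZ$ and $s'(VH)\subset VZ'$.

\begin{proof}[Proof of Step II]
Choose a $W$-basis of $H$ such that $VH$ is generated by $pH$ and a part of this basis. Lift that part to $VZ$ and the other basis vectors to $Z$. Since $pZ\subset VZ$, we get a $W$-linear section $s_0$ of $q$ with $s_0(VH)\subset VZ$. The retraction $r_0:=1-s_0q:Z\to\Gamma^0$ maps $VZ$ into $VZ\cap\Gamma^0$. This intersection is the ideal $V\Gamma^0$, because $V$ is injective on $H$. With $e$ as in Lemma~\ref{lem:kernels}, the map $r:=\Tr(e\cdot r_0)$ is an equivariant retraction $Z\to\Gamma^0$ with $r(VZ)\subset V\Gamma^0$. Define $s$ by $sq=1-r$. Then $qs=1$ and $s(VH)\subset VZ$. Write $s(x)=(f_x,\omega_x)$.

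The $W$-module $H$ is free, and $A^1=\Gamma'^1+O^1$ by \eqref{eqn:sum}. So there is a $W$-linear map $\theta_0:H\to O^1$ such that $e\omega_x-\theta_0(x)\in\Gamma'^1$ for all $x$. Let $\theta:=\Tr\theta_0$. The transfer of $x\mapsto e\omega_x$ is $x\mapsto\omega_x$, and therefore $\omega_x-\theta(x)\in\Gamma'^1$. Thus we may put
\[
s'(x):=(f_x,\ \omega_x-\theta(x))\in Z'.
\]
The inclusion $s'(VH)\subset VZ'$ follows from \eqref{eqn:VZ}.
\end{proof}

\subsection*{Step III} The map $\phi:=q's':H\to H'$ is admissible and invertible modulo transfers.

\begin{proof}[Proof of Step III]
By Step II, $\phi$ is filtered. By Lemma~\ref{lem:kernels} and (T2), fact (T3) applies to each of the four surjections
\[
H\longleftarrow Z\longrightarrow\Pi\longleftarrow Z'\longrightarrow H'.
\]
For every lattice $L$ they induce a bijection $\sHom(L,H)\to\sHom(L,H')$. This bijection is composition with $\phi$, because $qs=1$ and $s$, $s'$ have the same first component. By Yoneda's lemma $\phi$ is invertible modulo transfers.

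The maps $V^{-1}sV:H\to Z$ and $V^{-1}s'V:H\to Z'$ are well defined and $W[G]$-linear. The first is a section of $q$, and they have the same first component. So the same bijection is also composition with $q'V^{-1}s'V=\phi^\flat$. Evaluating at the identity of $L=H$ gives $\phi^\flat\equiv\phi$.
\end{proof}

\subsection*{Step IV} The form $b(x,y):=\Res(f_x\cdot\theta_0(y))$ satisfies the hypotheses of Proposition~\ref{prop:stable}.

\begin{proof}[Proof of Step IV]
The form is well defined, as $\Res(O^0\cdot O^1)=0$. If $x\in VH$, then $f_x=Vf$ for some $f$, and
\[
\sigma(b(x,y))=\Res\big(F(Vf\cdot\theta_0(y))\big)=p\Res(f\cdot F\theta_0(y))\in pW.
\]
By \eqref{eqn:pairing} we have
\[
\langle x,y\rangle-\langle\phi x,\phi y\rangle=\Res(f_x\,\theta(y))-\Res(f_y\,\theta(x)).
\]
Since $\Res$ is invariant and $x\mapsto f_x$ is equivariant, $\Res(f_x\,\theta(y))=\sum_gb(gx,gy)$. This gives \eqref{eqn:defect}.
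\end{proof}

Proposition~\ref{prop:stable} now shows that $H\sim H'$. \qed

\section{Artin--Schreier covers}\label{sec:AS}

Here we prove Corollary~\ref{cor:AS}, so $G=\ZZ/p$. The ring $W[\zeta]$ is a discrete valuation ring with uniformizer $\varpi$, and we extend $\sigma$ to it by $\sigma(\varpi)=\varpi$. A local $\ZZ/p$-extension with jump $m$ has the equation $y^p-y=t^{-m}$ for a suitable uniformizer $t$. We may therefore take for $X_Q$ the curve
\[
C_m:\ y^p-y=x^m,\qquad m=m_Q.
\]
Its cohomology is described by the following form of Stickelberger's theorem on Gauss sums.

\begin{Lemma}\label{lem:gauss}
The module $M:=\Hc(C_m)$ has a $W[\zeta]$-basis $e_1,\dots,e_{m-1}$ with $Fe_j=\varpi^{\lfloor pj/m\rfloor}e_{pj}$, where the index $pj$ is read modulo $m$.
\end{Lemma}
\begin{proof}
The norm element kills $M$, since $C_m/G=\PP^1$. For $j\in\ZZ/m$ let $M_j\subset M$ be the $W[\zeta]$-submodule on which the pullback along $x\mapsto\xi x$ acts by $[\xi]^{-j}$, for all $\xi\in\mu_m(k)$. Then $FM_j\subset M_{pj}$ and $VM_{pj}\subset M_j$. The forms $y^{a-1}x^{i-1}\,dx$ with $a,i\ge1$ and $am+ip<pm$ are a basis of $H^0(C_m,\Omega_{C_m})$. For $0\le j<m$, the eigenspace $VM_{pj}/pM_j$ is spanned by those with $i=m-j$, so it has dimension $\lfloor pj/m\rfloor$. By Serre duality $M_0=0$, and for $0<j<m$ the $W$-rank of $M_j$ is
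\[
\lfloor pj/m\rfloor+\lfloor p(m-j)/m\rfloor=p-1.
\]
Hence $M_j=W[\zeta]\,e_j$ for some $e_j$. The operator $V$ identifies $M_{pj}/FM_j$ with $VM_{pj}/pM_j$, so the formula holds up to units. To remove the units along a cycle of $j\mapsto pj$ of length $n$, one has to solve one equation $\sigma^n(\alpha)=\epsilon\alpha$ in $W[\zeta]^\times$. This is possible by successive approximation, as $k$ is algebraically closed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AS}]
We have $\Hc(Y)^{\lo}=0$. By Theorem~\ref{thm:main}~(2), $\Hc(X)^{\lo}$ is a twist of $M:=\bigoplus_Q\Hc(C_{m_Q})$. A transfer acts by zero on $\wh H^{-1}(G,M)=M/\varpi M$, so $u\equiv1\pmod\varpi$. Lemma~\ref{lem:gauss} now gives the required basis. Since $C_1$ is rational, the twist class depends only on the jumps $m_Q>1$.

For the converse we imitate the canonical filtration of Ekedahl and Oort \cite{Oo}. For $0\le t\le1$ let $M(t)$ be generated by $\varpi M$ and the $e_{Q,j}$ with $j/m_Q\ge t$. Then $M(0)=M$, and Lemma~\ref{lem:gauss} shows that for $0\le i<p$
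\[
M\Big(\frac{i+t}{p}\Big)=\varpi M+\{x\in M:Fx\in\varpi^iM(t)\}.
\]
The right hand side does not change when $F$ is replaced by $uF$, because $u$ preserves every submodule containing $\varpi M$. So for $t\in\ZZ[1/p]\cap[0,1)$ the number
\[
\dim_k M(t)/\varpi M=\#\{(Q,j):j/m_Q\ge t\}
\]
is an invariant of the twist class. These numbers determine the multiset of the fractions $j/m_Q$. Its least element is $1/m$, where $m$ is the largest jump. Removing $1/m,\dots,(m-1)/m$ and repeating, we recover all jumps greater than $1$.
\end{proof}

\section{Removing the twist}\label{sec:removing}

We turn to Theorem~\ref{thm:sharp}. A $p$-group of order greater than $2$ has a quotient $\ol G$ from the following list. Next to each group we give a $\ol G$-cover $\ol C$ of the $w$-line that is branched only at $\infty$:
\[
\begin{array}{lll}
\textrm{(i)}&\ol G=\ZZ/p,\ p>2,& y^p-y=w,\\
\textrm{(ii)}&\ol G=\ZZ/2\times\ZZ/2,& y^4+y=w,\\
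\textrm{(iii)}&\ol G=\ZZ/4,& y^2+y=w,\quad z^2+z=wy.
\end{array}
\]
In case (iii) a generator acts by $(y,z)\mapsto(y+1,z+y)$. For $c\in\{0,1\}$ put $f_c:=x^{p+1}+cx^{p-1}$ in case (i), and $f_c:=x^5+cx^3$ in the other cases. Let $\ol X_c$ be the normalized pullback of $\ol C$ along $w=f_c(x)$.

\begin{Lemma}\label{lem:cartier}
In each case the Cartier operators $\mc C$ on the holomorphic differentials of $\ol X_0$ and of $\ol X_1$ have different orders of nilpotence.
\end{Lemma}
\begin{proof}
(i) The curve is a smooth plane curve of degree $p+1$, with the basis $x^iy^j\,dx$, $i+j\le p-2$. For $c=0$, the substitution $y=y^p-x^{p+1}$ expresses $x^iy^j$ as a combination of $1,x,\dots,x^{p-2}$ whose coefficients are $p$-th powers. So $\mc C=0$. For $c=1$ we have $\mc C(y\,dx)=\mc C((y^p-f_1)\,dx)=-dx$.

In the remaining cases $f_c=xh^2$ with $h:=x^2+cx$. We write $a\mapsto b$ if $\mc C(a\,dx)=b\,dx$. Thus $a_0^2+xa_1^2\mapsto a_1$.

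(ii) The curve is a smooth plane quintic, with the basis $x^iy^j\,dx$, $i+j\le2$. Using $y=y^4+xh^2$ we get
\[
1,\,x^2,\,y^2\mapsto0,\qquad x\mapsto1,\qquad xy\mapsto y^2,\qquad y\mapsto h\mapsto c.
\]
Hence $\mc C^2=0$ if and only if $c=0$.

(iii) Here $\ol C$ is the elliptic curve $z^2+z=y^3+y^2$, on which $dw=dy$ has no zeros or poles. The map $\ol X_c\to\ol C$ has degree $5$ and is totally ramified at infinity. So $x$, $y$, $z$ have poles of orders $4$, $10$, $15$ there, and $dx=dw/f_c'(x)$ vanishes there to order $4+16=20$. It has no other zeros or poles. Therefore the genus is $11$, and a basis is formed by the products of $dx$ with
\[
1,\ x,\ \dots,\ x^5,\quad y,\ xy,\ x^2y,\quad z,\ xz.
\]
From $y=y^2+xh^2$ and $z=z^2+xyh^2$ we obtain
\[
x^{2i}\mapsto0,\quad x^{2i+1}\mapsto x^i,\quad y\mapsto h,\quad xy\mapsto y,\quad x^2y\mapsto xh,\quad z\mapsto hy,\quad xz\mapsto z+f_c.
\]
These rules show that $\mc C^5$ kills the first ten basis elements. For the last one they give
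\[
xz\mapsto z+f_c\mapsto hy+h\mapsto xh+cy+c\mapsto x+ch\mapsto1+c.
\]
Hence $\mc C^5=0$ if and only if $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a)$\Rightarrow$(b). If $G$ is trivial, both sides vanish. If $\#G=p=2$, then $\Hc(X)^{\lo}\approx\bigoplus_QD_Q$ by Theorem~\ref{thm:main}~(2). The generator of $G$ acts on this module by $-1$. So $\Tr f=2f$ for every endomorphism $f$, and $u\equiv1\pmod2$.

(b)$\Rightarrow$(c). Take one of the two curves for $X$ and the other for $X_Q$, with $B=\{\infty\}$.

(c)$\Rightarrow$(a). Suppose that $\#G>2$, and choose a quotient $\ol G=G/G'$ from the list. The maximal pro-$p$ quotient of the fundamental group of the affine line is free of infinite rank (see \cite[\S1.4]{Katz}). So there is a connected $G$-cover $C$ of the $w$-line, branched only at $\infty$, with $C/G'=\ol C$. It is totally ramified at $\infty$. Otherwise the inertia group would lie in a proper normal subgroup, giving a non-trivial connected \'etale cover of $\PP^1$.

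Let $X_c$ be the normalized pullback of $C$ along $w=f_c(x)$. The polynomials $f_0$, $f_1$ have the same degree $m$, which is prime to $p$. Each of them equals $t^{-m}$ for a suitable uniformizer $t$ of the completed local ring at $x=\infty$. Hence $X_0$ and $X_1$ are Harbater--Katz--Gabber $G$-curves with isomorphic local actions.

Let $\rho:X_c\to X_c/G'=\ol X_c$ be the quotient map. The pullback $\rho^*$ is injective on differentials. It is also injective on $H^1(\ol X_c,\mc O)$. Indeed, $F$ is nilpotent on this space by \eqref{eqn:DS}, so a non-zero kernel of $\rho^*$ would meet $\ker F$ non-trivially. But $\ker F$ is functorially isomorphic to the space of locally exact holomorphic differentials, on which $\rho^*$ is injective. By Serre duality the trace $\rho_*$ is surjective on holomorphic differentials. As $\rho^*\rho_*=\sum_{g\in G'}g$, we get
\[
H^0(\ol X_c,\Omega_{\ol X_c})\cong\Big(\sum_{g\in G'}g\Big)\cdot VH^1_{dR}(X_c),
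\]
with $\mc C$ corresponding to $V$. By Lemma~\ref{lem:cartier} there is no isomorphism $H^1_{dR}(X_0)\cong H^1_{dR}(X_1)$ commuting with $G$ and $V$. So (c) fails.
\end{proof}

\begin{Remark}
For $G=\ZZ/p$ with $p>2$, the congruence $u\equiv1\pmod\varpi$ behind Corollary~\ref{cor:AS} cannot be improved to a congruence modulo $\varpi^2$. Otherwise $V$ and $Vu^{-1}$ would agree on the de Rham classes killed by $\varpi^2$. In case (i) the form $y\,dx$ on $\ol X_1$ is such a class and has non-zero image under $\mc C$, whereas $\mc C=0$ on $\ol X_0=C_{p+1}$.
\end{Remark}

\end{document}
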